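\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\shM}{\widetilde M}
\newcommand{\Gs}{\Gamma_{*}}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\vd}{\mathbf d}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
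\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}

\title[Multigraded Regularity via Hyperplane Sections]{Multigraded Regularity and Quasilinear Truncations\\ via Hyperplane Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruce, Cranton Heller, and Sayrafi proved that a module $M$ without irrelevant torsion on a product of projective spaces is $\vd$-regular exactly when $M_{\geq\vd}$ has a quasilinear resolution generated in degree $\vd$. We give a short proof of this theorem by long exact sequences. Cutting the truncation along the faces of an orthant produces modules with linear resolutions, as we show by induction on hyperplane sections, and quasilinearity can be read off from the degrees of their generators. The same induction yields the cohomological criterion for linear truncations.
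\end{abstract}

\maketitle

\section{Introduction}

Castelnuovo--Mumford regularity turns the vanishing of cohomology into information about generators and syzygies. Mumford established its first properties by restricting sheaves to general hyperplanes \cite[Lec.~14]{Mum66}. For a finitely generated graded module $M$ of positive depth over a standard graded polynomial ring with maximal homogeneous ideal $\mathfrak m$, a theorem of Eisenbud and Goto \cite{EG84} says that two conditions agree:
\begin{enumerate}
\item $H^q_{\mathfrak m}(M)_p=0$ whenever $p+q>d$;
\item $M_{\geq d}$ has a linear resolution generated in degree $d$.
\end{enumerate}
Maclagan and Smith extended the first condition to toric varieties \cite{MS04}. On a product of projective spaces, Bruce, Cranton Heller, and Sayrafi found the matching extension of the second \cite{BCHS}. In this article we show that their theorem is within reach of Mumford's original method.

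\subsection{Regularity and Quasilinear Truncations}

Let $S$ be the $\ZZ^r$-graded Cox ring of $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ over a field $\kk$, with irrelevant ideal $B$. A free resolution $F_\bullet$ with $F_0$ generated in degree $\vd$ is \emph{quasilinear} if, for $j\geq1$, each generator of $F_j$ has degree at most $\vd+(1,\dots,1)+\lambda$ for some $\lambda\in\NN^r$ with coordinate sum $j-1$. The result to be proved is the main theorem of \cite{BCHS}.

\begin{theoremalpha}[{\cite[Thm.~A]{BCHS}}]\label{thm:main}
For a finitely generated $\ZZ^r$-graded $S$-module $M$ with $H^0_B(M)=0$ and a degree $\vd\in\ZZ^r$, the following are equivalent:
\begin{enumerate}
\item $M$ is $\vd$-regular;
\item $M_{\geq\vd}$ has a quasilinear resolution generated in degree $\vd$.
\end{enumerate}
\end{theoremalpha}

The difficulty lies in showing that (1) implies (2). The proof in \cite[\S4.1]{BCHS}, the only earlier one we know, compares the two spectral sequences of a \v{C}ech--Koszul double complex. This identifies the Betti numbers of $M_{\geq\vd}$ with dimensions of cohomology groups of $\shM(\vd)$ tensored with twisted exterior powers of cotangent bundles. A resolution of those bundles and another spectral sequence give the required vanishing, and generation in degree $\vd$ is taken from \cite[Thm.~5.4]{MS04}.

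\subsection{Linear Pieces of a Truncation}

We replace all of these steps by a filtration. For $J\subseteq[r]=\{1,\dots,r\}$, let $\ve_J\in\ZZ^r$ be the indicator vector of $J$.

\begin{theoremalpha}\label{thm:filtration}
Let $M$ be a finitely generated $\vd$-regular module with $H^0_B(M)_\vd=0$, and fix $s\in[r]$. Then $M_{\geq\vd}$ has a finite filtration by graded submodules, with one quotient $M^J$ for each $J\subseteq[r]\setminus\{s\}$, such that $M^J$ has a linear resolution generated in degree $\vd+\ve_J$.
\end{theoremalpha}

This accounts for the shape of a quasilinear resolution. The vector $(1,\dots,1)$ bounds the offsets $\ve_J$, and the freedom to choose $s$ improves $j$ to $j-1$. The quotients $M^J$ simply sort the degrees $\vp\geq\vd$ by the set of coordinates $i\neq s$ with $p_i>d_i$. Their linearity follows by induction from one short exact sequence, \eqref{eq:key} below. No spectral sequences, \v{C}ech complexes, or cotangent bundles appear, and no earlier theorem on regularity is assumed, not even the case $r=1$. The longer argument in \cite{BCHS} does give an exact formula for the Betti numbers, which Theorem~\ref{thm:main} does not require and which we do not reprove.

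Several of our ingredients have precedents. Hoffman--Wang \cite[\S2]{HW04} and Maclagan--Smith \cite{MS04} adapted Mumford's induction to several gradings in order to prove vanishing and generation statements. Closest to Theorem~\ref{thm:filtration} is the work of Eisenbud--Erman--Schreyer \cite{EES15}. They study subquotients in which some coordinates of the degree are fixed, and they use Tate resolutions to pass from $\vd$-regularity to the linearity of the piece with $J=[r]\setminus\{s\}$, which is itself a truncation of $M$. See also Chardin--Holanda \cite[\S4]{CH22} for linear truncations obtained from the vanishing of local cohomology. Our contribution is the elementary induction that treats all the pieces together, and the observation that their linearity forces quasilinearity. For the easier implication from (2) to (1) we follow the K\"unneth argument of \cite[Thm.~2.9]{BES20} and \cite[\S4.2]{BCHS}, reduced here to a single inequality.

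\subsection*{Outline}
Section~\ref{sec:background} contains the definitions and the standard facts that we use. Section~\ref{sec:faces} carries out the induction, in Proposition~\ref{prop:faces}. Section~\ref{sec:criterion} deduces Theorems~\ref{thm:main} and~\ref{thm:filtration}. Section~\ref{sec:linear}, on which nothing else depends, recovers the criterion for linear truncations from \cite[\S6]{BCHS}.

\section{Notation and Background}\label{sec:background}

The field $\kk$ is arbitrary and $\NN$ includes $0$. The ring $S$ has $n_i+1$ variables of degree $\ve_i$, the $i$-th standard basis vector, and $B$ is generated by the monomials of degree $\one=(1,\dots,1)$. We compare vectors coordinatewise and put $|\va|=a_1+\cdots+a_r$. All modules are $\ZZ^r$-graded, with $N(\vc)_\vp=N_{\vc+\vp}$ and $N_{\geq\vd}=\bigoplus_{\vp\geq\vd}N_\vp$.

\subsection{Local Cohomology and Regularity}

For a coherent sheaf $\cF$ on $X$ we abbreviate $H^q(X,\cF)$ to $H^q(\cF)$ and set $\Gs(\cF)=\bigoplus_{\vp\in\ZZ^r}H^0(\cF(\vp))$. Local and sheaf cohomology are related by an exact sequence and isomorphisms
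\begin{gather}
0\to H^0_B(M)\to M\to\Gs(\shM)\to H^1_B(M)\to0,\label{eq:four-term}\\
H^{q+1}_B(M)_\vp\cong H^q(\shM(\vp))\quad\text{for }q\geq1;\label{eq:higher}
\end{gather}
see \cite[\S9.5]{CLS11}. Following \cite{BCHS}, for $j\in\NN$ we use the regions
\[
L_j(\vd)=\{\vp\in\ZZ^r \mid \vp\geq\vd-\lambda\text{ for some }\lambda\in\NN^r\text{ with }|\lambda|=j\},
\]
together with $Q_0(\vd)=\vd+\NN^r$ and $Q_j(\vd)=L_{j-1}(\vd-\one)$ for $j\geq1$.

\begin{definition}[{\cite[Def.~1.1]{MS04}}]
A finitely generated module $M$ is \emph{$\vd$-regular} if $H^0_B(M)_\vp=0$ for all $\vp\geq\vd$ other than $\vd$, and $H^q_B(M)_\vp=0$ for all $q\geq1$ and $\vp\in L_{q-1}(\vd)$.
\end{definition}

\subsection{Linear and Quasilinear Resolutions}

For any module $N$ let
\[
\beta_j(N)=\{\va\in\ZZ^r\mid\Tor^S_j(N,\kk)_\va\neq0\}.
\]
If $N$ is finitely generated, these are the degrees of the generators of the $j$-th term of its minimal free resolution.

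\begin{definition}
A module $N$ is \emph{$\vc$-linear} if, for all $j$, each element of $\beta_j(N)$ has the form $\vc+\vb$ with $\vb\in\NN^r$ and $|\vb|=j$. For finitely generated $N$ we also say that $N$ has a \emph{linear resolution generated in degree $\vc$}.

A free resolution $F_\bullet$ is \emph{quasilinear and generated in degree $\vd$} if $F_0$ is a sum of copies of $S(-\vd)$ and each summand $S(-\va)$ of each $F_j$ has $-\va\in Q_j(-\vd)$.
\end{definition}

The zero module is allowed in both definitions. The minimal resolution is a summand of every free resolution, so it is quasilinear whenever some resolution is. The Koszul resolution shows that $\kk$ is $\zero$-linear and that $\beta_j(N_{\geq\zero})\subseteq\NN^r$ for all $N$.

\begin{lemma}\label{lem:tor}
Let $N$ be a module.
\begin{enumerate}
\item If $0\to N'\to N\to N''\to0$ is exact, then $\beta_j(N)\subseteq\beta_j(N')\cup\beta_j(N'')$.
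\item If $x\in S_{\ve_i}$ is a nonzerodivisor on $N$, then $\beta_j(N)\subseteq\beta_j(N/xN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts come from the long exact sequence of $\Tor$. For (2), apply it to $0\to N(-\ve_i)\xrightarrow{x}N\to N/xN\to0$. Since $x$ annihilates $\kk$, the first map induces zero on $\Tor$, so $\Tor_j^S(N,\kk)$ injects into $\Tor_j^S(N/xN,\kk)$.
\end{proof}

\section{Linear Resolutions on Faces}\label{sec:faces}

The orthant $\NN^r$ is the disjoint union of its open faces
\[
P_J=\{\vp\in\NN^r\mid p_i>0\text{ if and only if }i\in J\},\qquad J\subseteq[r].
\]
The least element of $P_J$ is $\ve_J$. For a coherent sheaf $\cF$ on $X$ we define
\[
\Gamma_J(\cF)=\bigoplus_{\vp\in P_J}H^0(\cF(\vp)),
\]
regarded as a quotient module of $\Gs(\cF)_{\geq\ve_J}$. Thus a variable of degree $\ve_i$ acts by the usual multiplication if $i\in J$ and by zero if $i\notin J$. Reducing $\Gamma_J(\cF)$ modulo a general linear form will leave two modules of the same kind, one with a smaller face and one with a smaller sheaf.

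\begin{proposition}\label{prop:faces}
Let $\cF$ be a coherent sheaf on $X$ such that
\begin{equation}\label{eq:vanishing}
H^q(\cF(\vp))=0\quad\text{for all }q\geq1\text{ and }\vp\in L_{q-1}(\zero).
\end{equation}
Then $\Gamma_J(\cF)$ is $\ve_J$-linear for every $J\subseteq[r]$.
\end{proposition}
\begin{proof}
Cohomology and $\Tor$ commute with field extension, so we may take $\kk$ to be infinite. We induct on $|J|+\dim\Supp\cF$, where $\dim\varnothing=-1$. If $\cF=0$ there is nothing to prove. If $J=\varnothing$ then $\Gamma_J(\cF)$ is a sum of copies of $\kk$ in degree $\zero$, hence $\zero$-linear.

Otherwise fix $i\in J$. The forms in $S_{\ve_i}$ vanishing at a given point of $X$ make up a proper subspace, so some $x\in S_{\ve_i}$ vanishes at none of the finitely many associated points of $\cF$. It gives an exact sequence
\[
0\to\cF(-\ve_i)\xrightarrow{\;x\;}\cF\to\cG\to0
\]
with $\dim\Supp\cG<\dim\Supp\cF$. The sheaf $\cG$ again satisfies \eqref{eq:vanishing}: if $q\geq1$ and $\vp\in L_{q-1}(\zero)$, then $\vp-\ve_i\in L_q(\zero)$, so both outer terms vanish in the exact sequence
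\[
H^q(\cF(\vp))\to H^q(\cG(\vp))\to H^{q+1}(\cF(\vp-\ve_i)).
\]

Put $N=\Gamma_J(\cF)$. For $\vp\in P_J$ we have $\vp-\ve_i\geq\zero$, so $H^1(\cF(\vp-\ve_i))=0$ and
\[
0\to H^0(\cF(\vp-\ve_i))\xrightarrow{\;x\;}N_\vp\to H^0(\cG(\vp))\to0
\]
is exact. Hence $x$ is a nonzerodivisor on $N$, and restriction gives a surjection $N/xN\to\Gamma_J(\cG)$. We compute its kernel $K$ in each degree $\vp\in P_J$.
\begin{itemize}
\item If $p_i\geq2$, then $\vp-\ve_i\in P_J$. Thus $xH^0(\cF(\vp-\ve_i))=(xN)_\vp$ and $K_\vp=0$.
\item If $p_i=1$, then $\vp-\ve_i\in P_{J\setminus\{i\}}$. Thus $(xN)_\vp=0$ and $K_\vp=xH^0(\cF(\vp-\ve_i))$.
\end{itemize}
Multiplication by $x$ therefore identifies $\Gamma_{J\setminus\{i\}}(\cF)(-\ve_i)$ with $K$. This identification is $S$-linear, since it commutes with the variables of degree $\ve_t$ for $t\in J\setminus\{i\}$, and all other variables annihilate both modules for degree reasons. We obtain an exact sequence
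\begin{equation}\label{eq:key}
0\to\Gamma_{J\setminus\{i\}}(\cF)(-\ve_i)\to N/xN\to\Gamma_J(\cG)\to0.
\end{equation}
Both outer terms are $\ve_J$-linear by induction. By Lemma~\ref{lem:tor} so are $N/xN$ and $N$.
\end{proof}

\section{The Criterion for Multigraded Regularity}\label{sec:criterion}

We now prove Theorem~\ref{thm:filtration}, followed by the two implications of Theorem~\ref{thm:main} as Theorems~\ref{thm:forward} and~\ref{thm:converse}. Replacing $M$ by $M(\vd)$, we take $\vd=\zero$ in each proof.

\subsection{From Regularity to Quasilinearity}

Regularity provides the vanishing \eqref{eq:vanishing} with one twist to spare, and we may spend that twist in any coordinate $s$.

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Let $\cF=\shM(-\ve_s)$. If $q\geq1$ and $\vp\in L_{q-1}(\zero)$, then $\vp-\ve_s\in L_q(\zero)$, so $H^q(\cF(\vp))=H^{q+1}_B(M)_{\vp-\ve_s}=0$. Thus $\cF$ satisfies \eqref{eq:vanishing}. Both $H^0_B(M)$ and $H^1_B(M)$ vanish in degrees $\geq\zero$, so by \eqref{eq:four-term}
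\[
(M_{\geq\zero})(-\ve_s)=\Gs(\cF)_{\geq\ve_s}.
\]
For $1\leq t\leq r+1$, let $N^t$ be the part of this module in degrees with at least $t$ positive coordinates. Then $N^1$ is the whole module and $N^{r+1}=0$. Multiplication by a variable either keeps a degree in its open face or increases its number of positive coordinates. So the $N^t$ are submodules, and
\[
N^t/N^{t+1}=\bigoplus_{J\subseteq[r]\setminus\{s\},\ |J|=t-1}\Gamma_{J\cup\{s\}}(\cF).
\]
Taking these summands one at a time and twisting by $\ve_s$, we get a filtration of $M_{\geq\zero}$ with quotients $M^J=\Gamma_{J\cup\{s\}}(\cF)(\ve_s)$. Each $M^J$ is $\ve_J$-linear by Proposition~\ref{prop:faces}.
\end{proof}

\begin{theorem}\label{thm:forward}
If $M$ is a finitely generated $\vd$-regular module with $H^0_B(M)_\vd=0$, then the minimal free resolution of $M_{\geq\vd}$ is quasilinear and generated in degree $\vd$.
\end{theorem}
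\begin{proof}
Let $\va\in\beta_j(M_{\geq\zero})\subseteq\NN^r$. Since $\zero$ lies in every $Q_j(\zero)$, it suffices to show that $\va\neq\zero$ implies $j\geq1$ and $-\va\in Q_j(\zero)$. Choose $s$ with $a_s>0$. By Theorem~\ref{thm:filtration} and Lemma~\ref{lem:tor}(1),
\[
\va=\ve_J+\vb\qquad\text{for some }J\subseteq[r]\setminus\{s\}\text{ and }\vb\in\NN^r\text{ with }|\vb|=j.
\]
Here $b_s=a_s>0$. Hence $j\geq1$, and $\lambda=\vb-\ve_s$ lies in $\NN^r$ and has $|\lambda|=j-1$. Finally $\va=\ve_{J\cup\{s\}}+\lambda\leq\one+\lambda$, which says that $-\va\in Q_j(\zero)$.
\end{proof}

\begin{example}
Let $S=\kk[x_0,x_1,y_0,y_1]$ and let $M=S/\langle x_0y_1-x_1y_0\rangle$ be the coordinate ring of the diagonal in $\PP^1\times\PP^1$. This module is $\zero$-regular and equals $M_{\geq\zero}$, but its relation of degree $(1,1)$ is not linear. For $s=1$ the filtration is
\[
0\to M_{\geq(0,1)}\to M\to S/\langle y_0,y_1\rangle\to0.
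\]
The quotient is $\zero$-linear, and the submodule has the linear resolution
\[
S(0,-1)^2\xleftarrow{\left[\begin{smallmatrix}y_1&x_1\\-y_0&-x_0\end{smallmatrix}\right]}S(0,-2)\oplus S(-1,-1)\longleftarrow0.
\]
The nonlinear relation of $M$ thus appears as a linear relation on a piece generated in degree $(0,1)$.
\end{example}

\subsection{From Quasilinearity to Regularity}

In this direction we use quasilinearity only through the following inequality, valid for every nonempty $I\subseteq[r]$:
\begin{equation}\label{eq:Q}
-\va\in Q_j(\zero)\quad\Longrightarrow\quad\sum_{i\in I}(a_i-1)\leq j-1.
\end{equation}
Indeed, if $j=0$ then $\va\leq\zero$, and if $j\geq1$ then $\va-\one\leq\lambda$ for some $\lambda\in\NN^r$ with $|\lambda|=j-1$. Nonzero local cohomology forces an inequality in the opposite direction.

\begin{lemma}\label{lem:kunneth}
Let $M$ be finitely generated, with $H^q_B(M)_\vp\neq0$ for some $q\geq1$. Then there are $j\in\NN$, $\va\in\beta_j(M_{\geq\zero})$, and a nonempty $I\subseteq[r]$ such that
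\[
q+j-1\leq\sum_{i\in I}(a_i-p_i-1).
\]
\end{lemma}
\begin{proof}
The module $M/M_{\geq\zero}$ is $B$-torsion, so $H^q_B(M/M_{\geq\zero})=0$ and therefore $H^q_B(M_{\geq\zero})_\vp\neq0$. Break the minimal free resolution of $Z_0=M_{\geq\zero}$ into exact sequences $0\to Z_{j+1}\to F_j\to Z_j\to0$. Whenever $H^{q+j}_B(F_j)_\vp=0$, the space $H^{q+j}_B(Z_j)_\vp$ injects into $H^{q+j+1}_B(Z_{j+1})_\vp$. Since $Z_j=0$ for large $j$, this cannot happen for every $j$. So $H^{q+j}_B(S)_{\vp-\va}\neq0$ for some $j$ and some $\va\in\beta_j(M_{\geq\zero})$.

Put $\vc=\vp-\va$ and $I=\{i\mid c_i<0\}$. The line bundle $\OO_{\PP^n}(c)$ has only $H^0$ if $c\geq0$, only $H^n$ if $c\leq-n-1$, and no cohomology otherwise \cite[Thm.~III.5.1]{Har77}. If $I$ were empty, the K\"unneth formula would give $H^0(\OO_X(\vc))=S_\vc$ and no higher cohomology, so $S$ would have no local cohomology in degree $\vc$. Hence $I\neq\varnothing$ and $S_\vc=0$, and \eqref{eq:four-term} and \eqref{eq:higher} give $H^{q+j-1}(\OO_X(\vc))\neq0$. By the K\"unneth formula again, $q+j-1=\sum_{i\in I}n_i$ and $n_i\leq-c_i-1$ for each $i\in I$.
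\end{proof}

\begin{theorem}\label{thm:converse}
A finitely generated module $M$ with $H^0_B(M)=0$ is $\vd$-regular whenever $M_{\geq\vd}$ has a quasilinear resolution generated in degree $\vd$.
\end{theorem}
\begin{proof}
If not, then $H^q_B(M)_\vp\neq0$ for some $q\geq1$ and $\vp\geq-\lambda$, where $\lambda\in\NN^r$ and $|\lambda|=q-1$. Lemma~\ref{lem:kunneth} and \eqref{eq:Q} give the contradiction
\[
q+j-1\leq\sum_{i\in I}(a_i-1)+\sum_{i\in I}\lambda_i\leq(j-1)+(q-1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Linear Truncations}\label{sec:linear}

The largest face in Proposition~\ref{prop:faces} gives the companion result for linear resolutions.

\begin{theorem}[{\cite[\S6]{BCHS}}]
For a finitely generated module $M$ with $H^0_B(M)=0$, the truncation $M_{\geq\vd}$ is $\vd$-linear exactly when $H^q_B(M)_\vp=0$ for all $q\geq1$ and $\vp\in Q_{q-1}(\vd)$.
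\end{theorem}
\begin{proof}
Take $\vd=\zero$, and first assume the vanishing. Since $Q_q(\zero)=L_{q-1}(-\one)$ for $q\geq1$, the sheaf $\cF=\shM(-\one)$ satisfies \eqref{eq:vanishing}. By \eqref{eq:four-term} we have $M_{\geq\zero}=\Gamma_{[r]}(\cF)(\one)$, which is $\zero$-linear by Proposition~\ref{prop:faces}.

Now assume that $M_{\geq\zero}$ is $\zero$-linear and that $H^q_B(M)_\vp\neq0$ for some $q\geq1$ and $\vp\in Q_{q-1}(\zero)$. Lemma~\ref{lem:kunneth}, with \eqref{eq:Q} applied to $-\vp$, gives the contradiction
\[
q+j-1\leq\sum_{i\in I}a_i+\sum_{i\in I}(-p_i-1)\leq j+(q-2).\qedhere
\]
\end{proof}

\end{document}
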